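\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Smallest generating sets of permutation groups without crowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holt and Tracey showed that a smallest generating set of a permutation group
can be computed in expected polynomial time. We give a short proof of their
theorem, including both of its bounds on the number of generating tests.
\end{abstract}

\section{Introduction}\label{sec:intro}

The algorithm of Lucchini and Thakkar~\cite{LucTha} constructs a smallest
generating set of a finite group by lifting generators down a chief series.
Holt and Tracey~\cite{HolTra} randomised the lifting step and obtained the
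following theorem, for which we give a simpler proof.

\begin{theorem}\label{thm:main}
Given generators of $G\le\Sym(n)$, a randomised form of the Lucchini--Thakkar
algorithm returns a generating set of $G$ of least possible size, in expected
time polynomial in $n$. In expectation it performs $O(n^2\log n)$ generating
tests, and only $O(n^2/\sqrt{\log n})$ when $G$ is transitive.
\end{theorem}

Here a \emph{generating test} decides whether given elements generate $G$,
possibly modulo a given normal subgroup. We use the deterministic
Schreier--Sims algorithm for this. The output of our algorithm is always
correct, whatever random choices are made.

The difficulty lies in the non-abelian chief factors. These are handled
in~\cite{HolTra} by the theory of crowns, theorems on the minimal permutation
degrees of quotients and direct products, and a comparison of $|\Out(S)|$ with
the minimal degree of $S$ for each family of simple groups $S$. The later work
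\cite{DKST} on black-box groups quotes the lifting estimate of~\cite{HolTra}.

We replace these ingredients by one inequality, Lemma~\ref{lem:count}: of the
$|N|^d$ ways to lift $d\ge2$ generators through a non-abelian chief factor $N$,
at least
\[
\tfrac12|N|^d-|N|\log|G|
\]
succeed. So either a random lift succeeds with probability at least $1/4$, or
there are fewer than $4\log|G|$ candidates up to conjugacy and we can try them
all. Comparing $|N|^{d-1}$ with $4\log|G|$ tells us in advance which method to
use, so a random search never has to be abandoned.

Lemma~\ref{lem:count} is a counterpart, without crowns, of the count in
\cite[Proposition~6]{LucTha}. That count, and the estimate $b|N||\Out(S)|$ in
our proof, go back to Dalla Volta and Lucchini~\cite{DVL98,DVL99}. Related
counts are used to bound numbers of maximal subgroups; see~\cite{BEJ}. Testing
one lift from each conjugacy class is suggested in \cite[Section~5]{HolTra} as
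a practical speed-up, but plays no part in the analysis there.

\section{Definitions and preliminary results}\label{sec:defs}

All groups are finite and logarithms are to base $2$. We write $d(G)$ for the
least size of a generating set of $G$, $c(G)$ for its composition length, and
$a(G)$ for the number of non-abelian factors in a chief series. Clearly
$a(G)\le c(G)$, and $c(G)$ and $d(G)$ are at most $\log|G|$.

Suppose that $N\trianglelefteq G$ and $G=\langle g_1,\ldots,g_d\rangle N$. The
\emph{lifts} of $(g_1,\ldots,g_d)$ through $N$ are the $|N|^d$ tuples
$(g_1x_1,\ldots,g_dx_d)$ with $x_i\in N$. A lift is \emph{good} if it
generates $G$.

We quote four results. All of them are also used in~\cite{HolTra}, directly or
through~\cite{LucTha}, except that the bound for primitive groups in (D) takes
the place of a similar bound of Pyber. The last three depend on the
classification of finite simple groups.

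\begin{itemize}
\item[(A)] (Gasch\"utz~\cite{Gas}.) The number of good lifts depends only on
$G$, $N$ and $d$. In particular, a good lift exists if $d\ge d(G)$.

\item[(B)] Let $L$ have a unique minimal normal subgroup $N$, which is
non-abelian. Then $d(L)=\max\{2,d(L/N)\}$ \cite{LucMen97}. If $d\ge d(L)$, then
$d$ random elements, conditioned to generate $L$ modulo $N$, generate $L$ with
probability at least $1/2$ \cite[Theorem~1.1]{DetLuc}. Hence, by (A), if
$d\ge2$ elements generate $L$ modulo $N$, then at least half of their lifts are
good.

\item[(C)] (Kohl; see \cite[Lemma~2.3(b)]{GPRV}.) If $S$ is a non-abelian
simple group, then $|\Out(S)|\le\log|S|$.

\item[(D)] Let $G\le\Sym(n)$ with $n\ge2$. Then $c(G)\le 4n/3$, and
$c(G)\le3\log n$ if $G$ is primitive \cite[Theorems~1.2 and~1.3]{GPRV}. If $G$
is transitive, then $d(G)=O(n/\sqrt{\log n})$ \cite{LucMenMor}.
\end{itemize}

The first lemma is needed only for the transitive case. Apart from the constant
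it is part of \cite[Lemma~3]{HolTra}. We also argue by induction on the degree,
but a standard commutator argument replaces the result on wreath products used
there.

\begin{lemma}\label{lem:trans}
If $G\le\Sym(n)$ is transitive, then $a(G)\le3\log n$.
\end{lemma}

\begin{proof}
We may assume that $n>1$. Let $\Delta$ be a block of least size $r>1$, possibly
the whole domain. Its stabiliser induces a primitive group $R$ on $\Delta$. Let
$K$ be the kernel of the action of $G$ on the translates of $\Delta$, so that
$a(G/K)\le3\log(n/r)$ by induction. Take a chief series of $G$ through $K$. Its
terms inside $K$ induce on $\Delta$ a chain of normal subgroups of $R$, which
has at most $3\log r$ strict inclusions by (D). So it suffices to show that
$X^\Delta\ne Y^\Delta$ for each non-abelian factor $X/Y$ of the series with
$X\le K$.

Suppose that $X^\Delta=Y^\Delta$, and let $U$ be the kernel of $X$ on $\Delta$.
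Then $X=YU$, and so $X=YU^g$ for all $g\in G$. If $X=YV=YW$ with
$V,W\trianglelefteq X$, then $X=Y[V,W]=Y(V\cap W)$, because $X/Y$ is perfect.
The subgroups $U^g$ are normal in $X$ and have trivial intersection, so $X=Y$,
a contradiction.
\end{proof}

The second lemma is due to Lucchini and Menegazzo \cite[Theorem~4]{LucMen94}.
We include a proof for completeness.

\begin{lemma}\label{lem:abelian}
Let $N$ be an abelian minimal normal subgroup of $G$, with basis
$e_1,\ldots,e_l$, and let $G=\langle g_1,\ldots,g_d\rangle N$. Consider
$(g_1,\ldots,g_d)$ and the $dl$ lifts obtained from it by changing a single
entry $g_i$ to $g_ie_j$. If none of these is good, then no lift is good, and
$G=\langle g_1,\ldots,g_d,e_1\rangle$.
\end{lemma}

\begin{proof}
If $HN=G$ then $H\cap N\trianglelefteq G$, so $H=G$ or $H\cap N=1$. Let $w$ be
any word with $w(g_1,\ldots,g_d)\in N$. This element is trivial, since
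$(g_1,\ldots,g_d)$ is not good. As $N$ is abelian, it follows that
$(x_1,\ldots,x_d)\mapsto w(g_1x_1,\ldots,g_dx_d)$ is a homomorphism
$N^d\to N$. A lift fails to be good precisely when $(x_1,\ldots,x_d)$ lies in
the kernels of all these homomorphisms. By hypothesis each kernel contains a
basis of $N^d$, so no lift is good. Finally,
$\langle g_1,\ldots,g_d,e_1\rangle$ meets $N$ non-trivially and so equals $G$.
\end{proof}

\section{The algorithm}\label{sec:algo}

Let $1\ne G\le\Sym(n)$ be given, as usual by polynomially many generators, and
put $\lambda:=\log|G|$. Orders, membership tests, uniformly random elements and
chief series of permutation groups are all available in polynomial
time~\cite{KanLuk,Seress}.

Compute a chief series $1=N_0<N_1<\cdots<N_u=G$. Starting with the empty tuple,
perform the following lifting step for $k=u,u-1,\ldots,1$. The step receives a
tuple $(g_1,\ldots,g_d)$ generating $G$ modulo $N_k$, with $d=d(G/N_k)$, and
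returns a generating tuple of least length for $Q:=G/N_{k-1}$. We write
$N:=N_k/N_{k-1}$ and work in $Q$, representing its elements by elements of $G$.

\medskip
\noindent\textbf{\underline{Lifting through an abelian factor}.}
Let $|N|=p^l$ with $p$ prime. Find a basis $e_1,\ldots,e_l$ by drawing random
elements of $N$ and keeping those outside the span of their predecessors. Test
the $dl+1$ lifts listed in Lemma~\ref{lem:abelian}. Return a good one if there
is one, and otherwise return $(g_1,\ldots,g_d,e_1)$.

\medskip
\noindent\textbf{\underline{Lifting through a non-abelian factor}.}
If $d<2$, append identity elements to make $d=2$. Then carry out one of the
following two \emph{searches}.

\smallskip
\noindent\textbf{The case $|N|^{d-1}\ge4\lambda$.}
Test independent uniformly random lifts until a good one appears, and return
it.

\smallskip
\noindent\textbf{The case $|N|^{d-1}<4\lambda$.}
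List all lifts and sort them into orbits under conjugation by $N$. Test one
lift from each orbit of length $|N|$, and return a good one if there is one.
Otherwise append $g_{d+1}=1$, increase $d$ by one, and search again according
to whichever case now applies.

\medskip
\noindent\textbf{Correctness.}
Conjugation by $N$ preserves the set of good lifts, and the stabiliser of a
good lift lies in $Z(N)$. So for non-abelian $N$ the good lifts form a union of
orbits of length $|N|$, and the second search finds one whenever one exists.
Together with Lemma~\ref{lem:abelian}, this shows that $d$ is increased only
when no lift is good. (This includes the increase to $d=2$, as $Q$ is then not
cyclic.) By (A), we have $d<d(Q)$ before each increase. Thus the inequality
$d\le d(Q)$, which holds at the start of the step, holds throughout, and the
generating tuple returned has length $d(Q)$.

\section{Proof of polynomial running time}\label{sec:proof}

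We begin with the inequality announced in the introduction.

\begin{lemma}\label{lem:count}
Let $N$ be a non-abelian minimal normal subgroup of a finite group $Q$, and let
$Q=\langle g_1,\ldots,g_d\rangle N$ with $d\ge2$. Then there are at least
$\frac12|N|^d-|N|\log|Q|$ good lifts.
\end{lemma}

\begin{proof}
Let $L\le\Aut(N)$ be the group induced by $Q$. Then $N$ maps isomorphically
onto $\Inn(N)$. This is a minimal normal subgroup of $L$ with trivial
centraliser, and so it is the only one. By (B), at least $\frac12|N|^d$ lifts
generate a subgroup that induces all of $L$ on $N$. Call such a lift
\emph{exceptional} if it is not good. We must show that there are at most
$|N|\log|Q|$ exceptional lifts.

Fix a chief series of $Q/N$. The group $Q$ acts on its factors by conjugation,
with $N$ acting trivially. Let $H$ be generated by an exceptional lift
$(g_1x_1,\ldots,g_dx_d)$, so that $HN=Q$ and $H\ne Q$. The subgroup $H\cap N$
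is $L$-invariant, hence normal in $Q$, hence trivial. So $H$ maps
isomorphically onto $Q/N$. But $H$ also maps onto $L$, and therefore has a
chief factor $\Inn(N)$ that is $H$-isomorphic to $N$. By the Jordan--H\"older
theorem, there are a factor $B$ of the fixed series and an isomorphism
$\theta\colon B\to N$ commuting with the action of $H$. Since $N$ acts
trivially on $B$, this gives
\begin{equation}\label{eq:theta}
\theta(z^t)=\bigl(\theta(z)^t\bigr)^{x}
\qquad\text{whenever $z\in B$, $t\in Q$, $x\in N$ and $tx\in H$.}
\end{equation}
Taking $t=g_i$ and $x=x_i$, we see that $\theta$ determines the automorphism of
$N$ induced by $x_i$, and hence $x_i$ itself. So the pair $(B,\theta)$
determines the lift, and it remains to count the pairs that can arise.

Fix $B=S_1\times\cdots\times S_b$, where each $S_j$ is isomorphic to the
non-abelian simple group $S$, and fix $t_j\in Q$ with $S_1^{t_j}=S_j$. The
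restriction of $\theta$ to $S_1$ is an isomorphism onto one of the $b$ simple
factors of $N$, so there are at most $b|\Aut(S)|$ choices for it. For each
$j>1$ there is some $x\in N$ with $t_jx\in H$, and $x$ induces an inner
automorphism of the simple factor $\theta(S_1)^{t_j}$. Hence, once $\theta$ is
known on $S_1$, equation \eqref{eq:theta} with $t=t_j$ leaves at most $|S|$
choices for $\theta$ on $S_j$. By (C), the number of possible $\theta$ is
therefore at most
\[
b\,|\Aut(S)|\,|S|^{b-1}=b\,|N|\,|\Out(S)|\le|N|\log|B|.
\]
Summing over the factors $B$ of the series gives at most $|N|\log|Q|$ pairs.
\end{proof}

We now return to the algorithm. By the \emph{cost} of a step we mean its
expected number of generating tests.

\medskip
\noindent\textbf{\underline{Cost of the abelian factors}.}
While the basis is incomplete, each draw extends it with probability at least
$1/2$. Even if we charge a test for each draw, a factor of order $p^l$ costs at
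most $2l+dl+1\le(d(G)+3)l$. The values of $l$ sum to at most $c(G)$.

\medskip
\noindent\textbf{\underline{Cost of the non-abelian factors}.}
If $|N|^{d-1}\ge4\lambda$, then by Lemma~\ref{lem:count} a random lift is good
with probability at least $\frac12-\lambda/|N|^{d-1}\ge\frac14$, so the search
costs at most $4$. If $|N|^{d-1}<4\lambda$, then the search makes at most
$|N|^d/|N|<4\lambda$ tests. As $\lambda\ge1$, every search costs at most
$4\lambda$.

Exactly $a(G)$ searches succeed. A search can fail only when
$1\le d-1<\log(4\lambda)$, and each failure increases $d$, which never
decreases. So at most $\log(4\lambda)$ searches fail during the whole
algorithm.

\medskip
\noindent\textbf{The total cost.}
The expected number of generating tests is therefore at most
\begin{equation}\label{eq:total}
\bigl(d(G)+3\bigr)\,c(G)+4\lambda\bigl(a(G)+\log(4\lambda)\bigr).
\end{equation}
We have $d(G)\le\lambda\le n\log n$ and, by (D), $a(G)\le c(G)\le4n/3$. So
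\eqref{eq:total} is $O(n^2\log n)$. If $G$ is transitive, then the first term
is $O(n^2/\sqrt{\log n})$ by (D), and the second is $O(n(\log n)^2)$ by
Lemma~\ref{lem:trans}, so \eqref{eq:total} is $O(n^2/\sqrt{\log n})$.

Each test and each random choice takes polynomial time. Apart from computing
the chief series, the only other work is forming the orbits in the second
search. There $|N|\le|N|^{d-1}<4\lambda$, so there are fewer than $16\lambda^2$
lifts. We can thus list the elements of $N$, the lifts and their conjugates in
polynomial time, comparing elements of $Q$ by membership tests in $N_{k-1}$.
Hence the expected running time is polynomial in $n$, and
Theorem~\ref{thm:main} is proved. \qed

\medskip
The derivation of \eqref{eq:total} did not use the permutation action. So for
any finite group $G$, given a chief series and uniformly random elements of its
terms, the same algorithm finds a smallest generating set with an expected
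$O((\log|G|)^2)$ generating tests.

\end{document}
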